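\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\cp{\operatorname{cp}}
\def\Var{\operatorname{Var}}
\def\E{\mathbb{E}}
\def\Prob{\mathbb{P}}
\def\Fq{\mathbb{F}_q}
\def\calA{\mathcal{A}}
\def\calF{\mathcal{F}}
\def\yvec{{\boldsymbol{y}}}

\title{The clique partition number\\ of a dense random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{clique partition} of a graph $G$ is a set of cliques which contains each
edge of $G$ exactly once, and $\cp(G)$ is the least size of such a set.
We prove that if $p$ is fixed and $0<p\leq p_0=0.5501\ldots$, then with high probability
\[ \cp(G(n,p)) = (1+o(1))\,\frac{p\,(1+\log(1/p))^2}{4}\cdot\frac{n^2}{\log^2 n}. \]
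The case $p=1/2$ gives the asymptotic clique partition number of almost all graphs.
Previously only the order of magnitude was known.
For the lower bound we regard a clique partition as a linear hypergraph and count
the possible incidence matrices. The upper bound, which holds for every fixed
$p\in(0,1)$, comes from a construction in which each clique is spread over regions
of the graph of many different densities.
For $p\leq 1/2$ and $k$ asymptotic to any constant multiple of $\log n$, the same
arguments determine the proportion of the edges of $G(n,p)$ which can be covered
by edge-disjoint $k$-cliques.
\end{abstract}

\section{Introduction}\label{s:introduction}

Decompositions of graphs into complete subgraphs arise in design theory and in the
representation of graphs by set intersections~\cite{EGP}.
A \emph{clique partition} of a graph $G$ is a set of cliques of $G$, each with at
least two vertices, such that every edge of $G$ lies in exactly one of them.
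The \emph{clique partition number} $\cp(G)$ is the least number of cliques in such a set.

In this paper a \emph{hypergraph} on $[n]=\{1,\ldots,n\}$ is a set of subsets of
$[n]$, called \emph{blocks}, each of size at least two. It is \emph{linear} if no two
blocks share more than one vertex. Its \emph{shadow} is the graph on $[n]$ whose
edges are the pairs contained in some block. The clique partitions of $G$ are
therefore the linear hypergraphs with shadow $G$. We ask how many blocks are needed
when $G$ is the binomial random graph $G(n,p)$ and $p$ is constant.

Some notation is required. All logarithms are natural, $N=\binom n2$ and
$a_+=\max\{a,0\}$. Asymptotics are as $n\to\infty$, and \emph{whp} means with
probability tending to 1. Let
\[ p_0=\frac{2e+1-\sqrt{4e+1}}{2e}=0.5501\ldots \]
be the root of $p=e(1-p)^2$ in $(0,1)$. Our main result is as follows.

\begin{theorem}\label{main}
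Fix $p$ with $0<p\leq p_0$. Then whp
\[ \cp(G(n,p)) = (1+o(1))\,\frac{p\,(1+\log(1/p))^2}{4}\cdot\frac{n^2}{\log^2 n}. \]
The right hand side is whp an upper bound for $\cp(G(n,p))$ for every fixed $p\in(0,1)$.
\end{theorem}

In particular, almost all graphs on $n$ vertices have clique partition number
asymptotic to $c\,n^2/\log^2 n$, where $c=(1+\log 2)^2/8=0.3583\ldots$.
To our knowledge the leading constant was not previously known for any $p$.

The constant has a simple heuristic explanation. A random graph of density $y$ has
cliques with about $2\log n/\log(1/y)$ vertices. If we repeatedly removed a largest
clique, we would expect to use $(n^2/4\log^2 n)\int_0^p\log^2(1/y)\,dy$ cliques.
Theorem~\ref{main} improves on this by replacing the mean of $\log^2(1/y)$ over
$(0,p)$ with the square of the mean of $\log(1/y)$. Almost all edges can be
covered by cliques of a single size, determined by this mean.

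We also solve the packing problem for cliques of a given logarithmic size. Let
$\nu_k(G)$ be the largest number of edge-disjoint $k$-cliques in $G$. For $0<x\leq p$ define
\[ A(x)=\frac1x\int_{p-x}^p\log(1/y)\,dy. \]
This function is continuous and strictly increasing, from $\log(1/p)$ (as $x\to0$)
to $A(p)=1+\log(1/p)$.

\begin{theorem}\label{packing}
Fix $p\in(0,\frac12]$ and $\kappa>0$, and let $k=(\kappa+o(1))\log n$.
Let $\xi$ be the largest $x\in(0,p]$ with $\kappa A(x)\leq 2$, or $\xi=0$ if there
is no such $x$. Then whp
\[ \binom k2\,\nu_k(G(n,p))=(\xi+o(1))\,N. \]
In particular, whp all but $o(n^2)$ edges of $G(n,p)$ can be covered by edge-disjoint
$k$-cliques if and only if $\kappa\leq 2/(1+\log(1/p))$.
\end{theorem}

Our lower bound is related to the approach of Blinovsky and Greenhill~\cite{BG} to the
enumeration of linear hypergraphs. They view the incidence matrix as a bipartite graph,
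so that linearity becomes the absence of 4-cycles and counting methods for graphs
become available. In Section~\ref{s:count} we also count incidence matrices, for blocks of
varying, logarithmic size and degrees of order $n/\log n$. Here 4-cycles are too
common to be removed individually, as they are in~\cite{BG}, so we use a weighted
form of the Kleitman--Winston method~\cite{KW} instead. This gives the lower bound
in Theorem~\ref{main}.
In Section~\ref{s:switch} we analyse a switching which turns an independent set into a clique.
In Section~\ref{s:frames} we choose the order in which to apply these switchings,
and prove both theorems. We end with Corollary~\ref{4cycle}, on the probability that
a random bipartite graph has no 4-cycle.

We do not determine the constant when $p>p_0$. In that range
Corollary~\ref{lower} gives a lower bound of the right order, but it does not match the
upper bound.

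\subsection{History}\label{s:history}

Erd\H{o}s, Goodman and P\'osa~\cite{EGP} proved that $\cp(G)\leq n^2/4$ for every
graph on $n$ vertices. For random graphs, the version in which cliques may
share edges was studied first. Bollob\'as, Erd\H{o}s, Spencer and West~\cite{BESW}
showed that $O(n^2\log\log n/\log^2 n)$ cliques cover the edges of $G(n,\frac12)$ whp,
and Frieze and Reed~\cite{FrR} removed the factor $\log\log n$.
Guo, Patton and Warnke~\cite{GPW} obtained partitions of the same order,
so that whp
\[ \cp(G(n,p))=\Theta(n^2/\log^2 n) \]
for fixed $p\in(0,1)$. They also raised the problem of finding leading constants for
clique covering parameters of $G(n,p)$. For $p=1/2$, the size of the largest
clique gives the lower bound $0.060\ldots$ for the constant. Comparing the number of
graphs with the number of lists of cliques doubles this; see~\cite{GPW}.

Frankl and R\"odl~\cite{FR} found almost perfect packings of cliques of fixed size.
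Alon and Spencer~\cite{AS} conjectured that a constant proportion of the edges of
$G(n,\frac12)$ can be covered by edge-disjoint cliques of nearly maximum size.
This was disproved by Acan and Kahn~\cite{AK}, and Griffiths and Mattos~\cite{GM}
showed that the true proportion has order $1/\log n$. Theorem~\ref{packing}
gives the proportion for smaller cliques of logarithmic size.

The closest precedent for Section~\ref{s:count} is the work of Acan and Kahn.
They observed that the sets which can be extended by a common new vertex form a
matching, and they bounded the number of matchings using the Cauchy--Schwarz inequality.
Both ideas are used below. Their bounds are sharp when there are $o(n^2/k^3)$ blocks
of size $k$, whereas we need a sharp bound for $\Theta(n^2/k^2)$ blocks.
For related estimates in which the forbidden subgraph is fixed and the host graph is
complete, see Kwan and Pham~\cite{KP}.
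The construction in Section~\ref{s:frames} is inspired by time sharing and spatial
coupling in coding theory~\cite{KRU}, although no result from that area is used.

\section{Linear hypergraphs, incidence matrices and matchings}\label{s:count}

The incidence matrix of a hypergraph has a row for each vertex and a column for each
block. As in~\cite{BG}, the hypergraph is linear precisely when the corresponding
bipartite graph has no 4-cycle. Suppose that the first $m$ rows are known. Then the
columns in which the next row has a 1 must have pairwise disjoint supports in these
$m$ rows. So each row is described by a \emph{matching}, that is, a family of pairwise
disjoint sets.

Let $\ell(y)=\log(1/(1-y))$, with $\ell(1)=\infty$. For $z>0$ and $0\leq x\leq1$ define
\[ g_z(x)=\int_0^x (z-\ell(y))_+\,dy. \]
The integrand is nonincreasing with values in $[0,z]$, so $g_z$ is concave and Lipschitz.
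If $\ell(x)\leq z$ then
\begin{equation}\label{gz}
 g_z(x)=zx-\int_0^x\ell(y)\,dy = zx-x-(1-x)\log(1-x).
\end{equation}
Given a matching $M$ of subsets of $[m]$ which covers $s(M)$ vertices, put
\[ w_m(M)=\exp\Bigl(-m\,g_z\bigl(s(M)/m\bigr)
   -\sum_{B\in M}\bigl((\log n-z|B|)_+ +2\log\log n\bigr)\Bigr). \]
In this section, implicit constants may depend on the constants $z$ and $C$.

\begin{lemma}\label{row}
Fix $z,C>0$ and suppose that $n/\log n\leq m\leq n$. Let $\calF$ be a family of at most
$n^2$ nonempty subsets of $[m]$, each of size at most $C\log n$, such that any two
share at most one vertex. Then
\[ \sum_M w_m(M)\leq \exp\bigl(O(n/\log n)\bigr), \]
where the sum is over all matchings $M\subseteq\calF$.
\end{lemma}

\begin{proof}
For $0\leq u\leq m$ and $B\in\calF$, let
\[ \lambda(u)=\min\{z,\,\log(m/u)\},\qquad \rho_u(B)=\min\{n,\,e^{\lambda(u)|B|}\}, \]
where $\lambda(0)=z$. Given a matching $M\subseteq\calF$, we run a procedure which
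maintains a family $\calA$ and an integer $u$. Initially $\calA=\calF$ and $u=m$.
At each stage define
\[ d(v)=\sum_{B\in\calA:\,v\in B}\rho_u(B),\qquad
   D=\sum_{v\in[m]}d(v)=\sum_{B\in\calA}|B|\,\rho_u(B),\qquad
   \Phi=\sum_{B\in\calA}\rho_u(B). \]
While $\calA$ is nonempty, examine the set $B\in\calA$ on which the average value
of $d$ is largest, breaking ties by a fixed ordering of $\calF$.
\begin{itemize}
\item If $B\notin M$, delete $B$ from $\calA$.
\item If $B\in M$, then \emph{accept} $B$: delete from $\calA$ every set which meets $B$,
and subtract $|B|$ from $u$.
\end{itemize}
Since $M$ is a matching, each of its members is eventually accepted. At all times,
the members of $\calA$ are contained in the set of $u$ vertices not yet covered by
accepted sets.

First we show that
\begin{equation}\label{potential}
 \Phi\leq 3n^2
\end{equation}
throughout, when $n$ is large. Initially $\Phi=|\calF|\leq n^2$. The value of $\Phi$ can
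increase only when a set is accepted and $u>e^{-z}m$, as otherwise the weights are
unchanged. Consider such a step, and let $B$ be the accepted set and $j=|B|$.
By the Cauchy--Schwarz inequality,
\[ \sum_{B'\in\calA}\rho_u(B')\sum_{v\in B'}d(v)=\sum_{v}d(v)^2\geq D^2/u. \]
The choice of $B$ therefore gives $\sum_{v\in B}d(v)\geq jD/u$. Every other member of
$\calA$ meets $B$ in at most one vertex, so the total weight deleted is
\[ \sum_{v\in B}d(v)-(j-1)\rho_u(B)\geq jD/u-jn. \]
Next, $\lambda(u-j)-\lambda(u)\leq j/u+O(j^2/u^2)$. Since $u>e^{-z}n/\log n$ and all
sets have size $O(\log n)$, each remaining set $B'$ satisfies
\[ \rho_{u-j}(B')\leq\rho_u(B')\bigl(1+j|B'|/u+O(n^{-3/2})\bigr). \]
The change of weights thus adds at most $jD/u+O(n^{-3/2})\Phi$. The two terms $jD/u$
cancel, and the new value of $\Phi$ is at most $(1+O(n^{-3/2}))\Phi+jn$.
There are at most $n$ acceptances and the values of $j$ sum to at most $n$.
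Hence $\Phi\leq(2+o(1))n^2$ throughout, proving (\ref{potential}).

Now divide the accepted sets, in order of acceptance, into \emph{batches}. A batch is
closed as soon as its members cover at least $n/\log n$ vertices. The last nonempty
batch may cover fewer. By adding empty batches we may assume that there are exactly
$r=\lfloor\log n\rfloor+1$ batches $Q_1,\ldots,Q_r$.
Let $(\calA_i,u_i)$ be the state just after all members of $Q_1,\ldots,Q_{i-1}$ have been
accepted, for $1\leq i\leq r+1$, where $(\calA_1,u_1)$ is the initial state.
This state is determined by the unordered families
$Q_1,\ldots,Q_{i-1}$, since up to that time an examined set belongs to $M$ if and only if
it belongs to one of them. Also $Q_i\subseteq\calA_i$, and by (\ref{potential}),
\[ \sum_{Q\subseteq\calA_i}\,\prod_{B\in Q}\frac{\rho_{u_i}(B)}{n\log^2 n}
   =\prod_{B\in\calA_i}\Bigl(1+\frac{\rho_{u_i}(B)}{n\log^2 n}\Bigr)
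   \leq\exp\bigl(3n/\log^2 n\bigr). \]
Summing over $Q_r,Q_{r-1},\ldots,Q_1$ in turn, we obtain
\begin{equation}\label{batches}
 \sum_M\,\prod_{i=1}^r\,\prod_{B\in Q_i}\frac{\rho_{u_i}(B)}{n\log^2 n}
   \leq\exp\bigl(O(n/\log n)\bigr).
\end{equation}

It remains to compare the summand with $w_m(M)$. We have
\[ \log\frac{n}{\rho_u(B)}=(\log n-\lambda(u)|B|)_+
   \leq(\log n-z|B|)_+ +|B|\,(z-\lambda(u)), \]
and $z-\lambda(u)=g_z'(1-u/m)$. The batch $Q_i$ covers $u_i-u_{i+1}=O(n/\log n)$ vertices.
As $g_z'$ is nonincreasing with values in $[0,z]$, comparison of a Riemann sum with its
integral gives
\[ \sum_{i=1}^r(u_i-u_{i+1})\,g_z'(1-u_i/m)\leq m\,g_z\bigl(s(M)/m\bigr)+O(n/\log n). \]
So the summand in (\ref{batches}) is at least $w_m(M)\exp(-O(n/\log n))$, and the lemma follows.
\end{proof}

Applying this lemma to each row gives our bound on the number of linear hypergraphs.

\begin{theorem}\label{count}
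Fix $z,C>0$, and let $t\leq Cn^2/\log^2 n$ and $0\leq s\leq N$. The number of linear
hypergraphs on $[n]$ with at most $t$ blocks, each of size at most $C\log n$, whose
shadow has exactly $s$ edges, is at most
\[ \exp\left(\frac{t\log^2 n}{2z}+N g_z(s/N)
   +O\Bigl(\frac{n^2\log\log n}{\log n}\Bigr)\right). \]
\end{theorem}

\begin{proof}
Let $H$ be such a hypergraph. Define
\begin{align*}
 H_m&=\{B\cap[m] : B\in H,\ |B\cap[m]|\geq2\} &&(1\leq m\leq n),\\
 M_m&=\{B\cap[m] : m+1\in B\in H,\ B\cap[m]\neq\emptyset\} &&(1\leq m<n),
\end{align*}
and let $\calF_m$ consist of the blocks of $H_m$ together with the $m$ singletons in $[m]$.
By linearity, $M_m$ is a matching contained in $\calF_m$, any two members of $\calF_m$
share at most one vertex, and $|\calF_m|\leq n^2$.
We obtain $H_{m+1}$ from $H_m$ by deleting the members of $M_m$ of size at least two and
inserting $B\cup\{m+1\}$ for every $B\in M_m$. Hence $M_1,\ldots,M_{m-1}$ determine $\calF_m$,
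and $M_1,\ldots,M_{n-1}$ determine $H=H_n$.

For $m\geq n/\log n$ we apply Lemma~\ref{row}. For smaller $m$, each vertex lies in at most
$m$ members of $\calF_m$. So there are at most $(m+1)^m=e^{O(n)}$ matchings, and each has
$w_m(M)\leq1$. Summing over $M_{n-1},\ldots,M_1$ in turn gives
\begin{equation}\label{allrows}
 \sum_H\,\prod_{m=1}^{n-1}w_m(M_m)\leq\exp\bigl(O(n^2/\log n)\bigr).
\end{equation}

A block of size $k$ contributes exactly one set of each size $1,\ldots,k-1$ to the
matchings. So the matchings have $O(t\log n)=O(n^2/\log n)$ members altogether, and
\[ \sum_{m=1}^{n-1}\sum_{B\in M_m}(\log n-z|B|)_+\leq t\sum_{j\geq1}(\log n-zj)_+
   \leq\frac{t\log^2 n}{2z}. \]
Furthermore $\sum_m s(M_m)=s$ and $\sum_m m=N$, so the concavity of $g_z$ implies that
$\sum_m m\,g_z(s(M_m)/m)\leq N g_z(s/N)$. Every summand in (\ref{allrows}) is therefore at
least
\[ \exp\left(-\frac{t\log^2 n}{2z}-N g_z(s/N)-O\Bigl(\frac{n^2\log\log n}{\log n}\Bigr)\right), \]
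which completes the proof.
\end{proof}

Write $h(p)=-p\log p-(1-p)\log(1-p)$.

\begin{corollary}\label{lower}
Fix $p\in(0,1)$ and $z>0$. If $c$ is a constant with $0<c<z\,(h(p)-g_z(p))$, then whp
$\cp(G(n,p))>c\,n^2/\log^2 n$.
\end{corollary}

\begin{proof}
Whp $G(n,p)$ has $pN+O(n^{3/2})$ edges and no clique with more than $3\log n/\log(1/p)$
vertices. Each graph with this many edges has probability $\exp(-h(p)N+o(n^2))$,
and a clique partition determines its graph. Apply Theorem~\ref{count} with
$t=cn^2/\log^2 n$ and sum over the possible values of $s$. The probability that
$\cp(G(n,p))\leq t$ is at most
\[ o(1)+\exp\bigl((c/z+g_z(p)-h(p))N+o(n^2)\bigr)=o(1). \qedhere \]
\end{proof}

\section{Switching one clique}\label{s:switch}

Let $\yvec=(y_e)$ assign a probability to each pair $e\subseteq[n]$, and let $G(\yvec)$ be
the random graph which contains each pair $e$ independently with probability $y_e$.
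A real function $f$ of graphs on $[n]$ is \emph{$k$-Lipschitz} if adding or deleting an
edge changes it by at most $k$. For such a function, the Efron--Stein inequality~\cite{ES} gives
\begin{equation}\label{variance}
 \Var f(G(\yvec))\leq k^2N.
\end{equation}
The expectation $F(\yvec)=\E f(G(\yvec))$ is a multilinear polynomial in $\yvec$. Write
$\partial_eF$ for its derivative with respect to $y_e$, and note that $|\partial_eF|\leq k$.

Given a graph $G$ and a set $S\subseteq[n]$, let $G^{+S}$ and $G^{-S}$ be obtained from $G$
by adding, respectively deleting, all pairs inside $S$. Our switching replaces $G^{-S}$ by
$G^{+S}$. The next lemma shows that when $S$ is random, the average effect of the switching
is a directional derivative of $F$. The calculation is a form of the second moment argument
for cliques~\cite{BE}. From now on, put
\[ \eta=(\log n)^{-3}. \]

\begin{lemma}\label{switch}
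Fix $\varepsilon\in(0,1)$, and let $k=O(\log n)$ and $n_0=n^{1-o(1)}$.
Let $f$ be $k$-Lipschitz and suppose that $\eta\leq y_e\leq1-\eta$ for every pair $e$.
Let $S$ be a random subset of $[n]$ with at most $k$ elements, independent of $G=G(\yvec)$,
such that
\begin{enumerate}
\item[\emph{(i)}] $\Prob(T\subseteq S)\leq n_0^{-|T|}$ for every $T\subseteq[n]$;
\item[\emph{(ii)}] for every possible value of $S$ and every $v\in S$, both
\[ \sum_{u\in S\setminus\{v\}}\log\frac1{y_{uv}}\quad\text{ and }\quad
   \sum_{u\in S\setminus\{v\}}\log\frac1{1-y_{uv}} \]
are at most $(2-\varepsilon)\log n$.
\end{enumerate}
Then, uniformly over $f$, $\yvec$ and $S$,
\[ \sum_e\Prob(e\subseteq S)\,\partial_eF(\yvec)
   =\E\bigl[f(G^{+S})-f(G^{-S})\bigr]+O(n^{-1/3}). \]
\end{lemma}

\begin{proof}
Let $\chi_e=\mathbf 1_{\{e\in G\}}-y_e$. The distribution of $G^{+S}$ has density
\[ L=\E_S\prod_{e\subseteq S}\Bigl(1+\frac{\chi_e}{y_e}\Bigr)
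    =\sum_J\Prob\Bigl(J\subseteq\tbinom S2\Bigr)\prod_{e\in J}\frac{\chi_e}{y_e} \]
with respect to that of $G$, where $J$ ranges over all sets of pairs. The terms of this
sum are orthogonal. Let $L'$ be the sum of the terms with $|J|\geq2$. Since
$\E[f(G)\chi_e]=y_e(1-y_e)\,\partial_eF(\yvec)$, we have
\begin{equation}\label{plus}
 \E f(G^{+S})=F(\yvec)+\sum_e\Prob(e\subseteq S)(1-y_e)\,\partial_eF(\yvec)+\E[f(G)L'].
\end{equation}

Let $S'$ be an independent copy of $S$. Two distinct pairs span at least three vertices, so
\begin{align*}
 \E[(L')^2]&=\sum_{|J|\geq2}\Prob\Bigl(J\subseteq\tbinom{S\cap S'}2\Bigr)
     \prod_{e\in J}\frac{1-y_e}{y_e}\\
  &\leq\E\Bigl[\mathbf 1_{\{|S\cap S'|\geq3\}}\prod_{e\subseteq S\cap S'}y_e^{-1}\Bigr]
   \leq\E_S\sum_{T\subseteq S,\ |T|\geq3}n_0^{-|T|}\prod_{e\subseteq T}y_e^{-1},
\end{align*}
using (i) for $S'$. There are at most $k^i$ sets $T\subseteq S$ of size $i$.
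If $i\leq12/\varepsilon$ then the product is at most $\eta^{-i^2}=n^{o(1)}$, so these
sets contribute at most $n^{-3+o(1)}$. For larger $i$, summing (ii) over $v\in T$ shows that
the product is at most $n^{(1-\varepsilon/2)i}$. These sets contribute at most
\[ \sum_{i>12/\varepsilon}\bigl(k\,n^{1-\varepsilon/2}/n_0\bigr)^i
   \leq\sum_{i>12/\varepsilon}n^{-\varepsilon i/3}=O(n^{-4}). \]
Hence $\E[(L')^2]\leq n^{-3+o(1)}$. As $\E L'=0$, the Cauchy--Schwarz inequality and
(\ref{variance}) give $|\E[f(G)L']|\leq n^{-1/2+o(1)}$.

The distribution of $G^{-S}$ has density $\E_S\prod_{e\subseteq S}(1-\chi_e/(1-y_e))$.
The same calculation, now using the second sum in (ii), gives
\[ \E f(G^{-S})=F(\yvec)-\sum_e\Prob(e\subseteq S)\,y_e\,\partial_eF(\yvec)+O(n^{-1/3}). \]
Subtracting this from (\ref{plus}) proves the lemma.
\end{proof}

\section{Frames}\label{s:frames}

We will raise the edge probabilities from almost zero to $p$, using Lemma~\ref{switch}
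to control the change in $F$. If all probabilities were raised together then
condition (ii) would force us to use small cliques while the density is low.
However, (ii) only involves the average of $\log(1/y_{uv})$ at each vertex. We therefore
raise the probabilities in different regions at different times, so that a typical
clique sees the whole range of densities at each of its vertices.

Let $k=(\kappa+o(1))\log n$ for a fixed $\kappa>0$, and let $q$ be the least prime with
$q^2\geq k$. By the prime number theorem, $q^2=(1+o(1))k$. We identify $\Fq$ with
$\{0,\ldots,q-1\}$. Define linear forms $\pi_0,\ldots,\pi_q$ on $\Fq^2$ by
$\pi_i(a)=a_1+ia_2$ for $i<q$ and $\pi_q(a)=a_2$, and put $\pi_{q+1}=\pi_0$.
For distinct $a,b\in\Fq^2$ there is exactly one $i\in\{0,\ldots,q\}$ with
$\pi_i(a)=\pi_i(b)$, called the \emph{direction} of $\{a,b\}$. For given $a$ and $i$ there
are exactly $q-1$ points $b$ such that $\{a,b\}$ has direction $i$.

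Since $q^{q+3}=n^{o(1)}$, the integer $n_0=\lfloor n/q^{q+3}\rfloor$ is $n^{1-o(1)}$.
Choose disjoint subsets $V_{a,v}$ of $[n]$, each of size $n_0$, indexed by $a\in\Fq^2$
and $v=(v_0,\ldots,v_q)\in\Fq^{q+1}$. These are the \emph{classes}, and they contain all
but $n^{o(1)}$ vertices. Write $V_a=\bigcup_v V_{a,v}$.
For $a\neq b$, the set of all pairs with one vertex in $V_{a,v}$ and the other in $V_{b,w}$ is a
\emph{cell}. Its direction is that of $\{a,b\}$. The cells contain $(1-o(1))N$ pairs altogether.

Given $c\in\Fq$ and $\tau,\omega\in\Fq^{q+1}$, the \emph{frame} $(c,\tau,\omega)$ consists of
the $q^2$ classes $V_{a,v(a)}$, $a\in\Fq^2$, where
\begin{equation}\label{frame}
 v(a)_i=\tau_i+\omega_i\,\pi_i(a)+c\,\pi_{i+1}(a)\qquad(0\leq i\leq q).
\end{equation}
We say that the frame \emph{contains} the cells which join two of its classes.
These cells have $Z=\binom{q^2}2n_0^2$ pairs in total.

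\begin{lemma}\label{frames}
Each cell of direction $i$ is contained in exactly $q$ frames. These frames have the same value of
$\omega_j$ for each $j\neq i$, and each value of $\omega_i$ occurs once among them.
\end{lemma}

\begin{proof}
Suppose that the cell joins $V_{a,v}$ to $V_{b,w}$. We must solve the equations $v(a)=v$
and $v(b)=w$ for $(c,\tau,\omega)$. Subtracting the two equations in coordinate $i$ gives
$v_i-w_i=c\,(\pi_{i+1}(a)-\pi_{i+1}(b))$, which determines $c$. For $j\neq i$ we have
$\pi_j(a)\neq\pi_j(b)$, so the two equations in coordinate $j$ have a unique solution
$(\tau_j,\omega_j)$. Finally $\omega_i$ may be chosen freely, and the remaining equation
determines $\tau_i$.
\end{proof}

The following lemma will be applied to both partitions and packings.

\begin{lemma}\label{raise}
Fix $p\in(0,1)$, $x\in(0,p]$ and $\kappa>0$ such that
\begin{equation}\label{means}
 \frac\kappa x\int_{p-x}^p\log\frac1y\,dy<2\qquad\text{and}\qquad
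 \frac\kappa x\int_{p-x}^p\log\frac1{1-y}\,dy<2.
\end{equation}
Let $k=(\kappa+o(1))\log n$ and $y_0=\max\{p-x,\eta\}$. Let $\alpha$ be a constant and let
$f$ be a $k$-Lipschitz function such that, for every graph $G$ and set $S$,
\[ f(G^{+S})-f(G^{-S})\leq\begin{cases}\alpha&\text{if }|S|=k,\\ 1&\text{if }|S|<k.\end{cases} \]
Then
\[ \E f(G(n,p))-\E f(G(n,y_0))\leq(\alpha x+o(1))\,N\Big/\binom k2. \]
\end{lemma}

\begin{proof}
Put $\delta=(p-y_0)/q$ and $y_j=y_0+j\delta$ for $0\leq j\leq q$. We start with all edge
probabilities equal to $y_0$ and raise them continuously to $p$, bounding the total
change in $F$. For large $n$, all probabilities remain in $[\eta,1-\eta]$.

First we process the frames in nondecreasing order of the integer $\omega_0+\cdots+\omega_q$.
To process a frame, raise the probabilities of all $Z$ pairs in its cells by $\delta$,
at a common rate. By Lemma~\ref{frames}, the frames which contain a given cell of direction $i$
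are processed in the order $\omega_i=0,1,\ldots,q-1$. Therefore
\begin{equation}\label{stage}
 y_{\omega_i}\leq y_e\leq y_{\omega_i+1}
\end{equation}
while the frame $(c,\tau,\omega)$ is being processed, for each pair $e$ in one of its cells
of direction $i$. After all frames have been processed, every pair in a cell has probability $p$.

Choose $\varepsilon\in(0,1)$ so that both expressions in (\ref{means}) are at most
$2-2\varepsilon$. Call a frame \emph{balanced} if both
\begin{equation}\label{balanced}
 (q-1)\sum_{i=0}^q\log\frac1{y_{\omega_i}}\qquad\text{and}\qquad
 (q-1)\sum_{i=0}^q\log\frac1{1-y_{\omega_i+1}}
\end{equation}
are at most $(2-\varepsilon)\log n$. In a uniformly random frame, the coordinates $\omega_i$ are
independent and uniform. Each logarithm in (\ref{balanced}) lies between $0$ and
$\log(1/\eta)=3\log\log n$. Its expectation is a Riemann sum of a monotone function, and
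differs from the mean of that function over $[y_0,p]$ by $O((\log\log n)/q)=o(1)$.
Since $q^2-1=(\kappa+o(1))\log n$ and $y_0\to p-x$, each expression in (\ref{balanced}) has
expectation at most $(2-2\varepsilon+o(1))\log n$. Each has variance $O(q^3(\log\log n)^2)$.
By Chebyshev's inequality, the proportion of frames which are not balanced is
\begin{equation}\label{unbalanced}
 O\bigl((\log\log n)^2/q\bigr).
\end{equation}

Consider a balanced frame. Form $S$ by choosing $k$ of its classes uniformly at random and
then one uniformly random vertex from each of them. Condition (i) of Lemma~\ref{switch} is clear.
Each class of the frame meets $q-1$ of its cells in each direction, so condition (ii) follows
from (\ref{stage}) and the definition of a balanced frame. Each of the $Z$ pairs in the
cells of the frame lies in $S$ with probability $\binom k2/Z$, and no other pair does.
By Lemma~\ref{switch}, the sum of $\partial_eF$ over these pairs is at most
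$(\alpha+o(1))Z/\binom k2$ throughout the processing of the frame. So $F$ increases by at most
$(\alpha+o(1))\,\delta Z/\binom k2$. By Lemma~\ref{frames} there are $(1-o(1))\,qN/Z$ frames,
and by (\ref{unbalanced}) almost all are balanced. Their total contribution is at most
\begin{equation}\label{mainterm}
 (\alpha x+o(1))\,N\Big/\binom k2.
\end{equation}

For a frame which is not balanced we argue in the same way, but with only
\[ k'=\bigl\lfloor\log n/\log(1/\eta)\bigr\rfloor \]
classes. Condition (ii) is then automatic, and $F$ increases by $O(\delta Z/(k')^2)$ at most.
By (\ref{unbalanced}), the total contribution of these frames is at most
\[ O\Bigl(\frac{(\log\log n)^2}{q}\cdot\frac{N}{(k')^2}\Bigr)=o\bigl(N/\log^2 n\bigr). \]

Next, for each $a\in\Fq^2$ in turn, raise the probabilities of all pairs inside $V_a$ from
$y_0$ to $p$ at a common rate. Apply Lemma~\ref{switch} with $S$ a uniformly random
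$k'$-subset of $V_a$. Condition (i) holds because $|V_a|\geq k'n_0$, and (ii) is again automatic.
There are at most $n^2/q^2$ such pairs over all $a$, so the total increase is at most
$O(n^2/(qk')^2)=o(N/\log^2 n)$.

Finally, at most $n^{1+o(1)}$ pairs meet a vertex which lies in no class. Raising their
probabilities to $p$ changes $F$ by at most $k\,n^{1+o(1)}$. Adding these contributions to
(\ref{mainterm}) completes the proof.
\end{proof}

We now have everything needed for the two theorems.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $z=\frac12(1+\log(1/p))$, so that the constant in the theorem is $pz^2$.

The condition $p\leq p_0$ is equivalent to $p\leq e(1-p)^2$, that is, to $\ell(p)\leq z$.
When it holds, (\ref{gz}) gives
\[ h(p)-g_z(p)=p\log(1/p)+p-zp=zp. \]
The lower bound now follows from Corollary~\ref{lower}.

For the upper bound, let $p\in(0,1)$ be arbitrary. Fix $\kappa$ with $0<\kappa<1/z$ and put
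$k=\lfloor\kappa\log n\rfloor$. Let $f(G)$ be the least size of a clique partition of $G$
into cliques with at most $k$ vertices. Adding an edge increases $f$ by at most 1.
If an edge $uv$ is deleted from a clique $B$ of a partition, then we may replace $B$ by
$B\setminus\{v\}$ (discarded if it is a single vertex) and the $|B|-2$ remaining edges from $v$ to $B$.
Hence $f$ is $k$-Lipschitz. Clearly $f(G^{+S})\leq f(G^{-S})+1$ whenever $|S|\leq k$.

The mean of $\log(1/y)$ over $(0,p)$ is $2z$, and the mean of $\ell(y)$ is
$1+\frac{1-p}{p}\log(1-p)<1<2z$. So (\ref{means}) holds with $x=p$. Apply Lemma~\ref{raise}
with $\alpha=1$, noting that $\E f(G(n,\eta))\leq\eta N$. This gives
\[ \E f(G(n,p))\leq\eta N+(p+o(1))\,N\Big/\binom k2
   =\Bigl(\frac p{\kappa^2}+o(1)\Bigr)\frac{n^2}{\log^2 n}. \]
By (\ref{variance}) and Chebyshev's inequality, the same bound holds whp for $f(G(n,p))$,
and hence for $\cp(G(n,p))$. Since $\kappa$ may be taken arbitrarily close to $1/z$, the
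theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{packing}]
For the lower bound we may assume that $\xi>0$. Fix $x\in(0,\xi)$, so that $\kappa A(x)<2$.
This is the first condition in (\ref{means}), and it implies the second because $1-y\geq y$
for $y\leq p$. The function $f=-\nu_k$ is 1-Lipschitz and satisfies the hypotheses of
Lemma~\ref{raise} with $\alpha=-1$. Hence $\binom k2\,\E\,\nu_k(G(n,p))\geq(x-o(1))N$.
The lower bound follows from (\ref{variance}) and Chebyshev's inequality, on letting $x$ approach $\xi$.

For the upper bound we may assume that $\xi<p$. Fix $x\in(\xi,p)$ and put $z=A(x)/2$,
so that $z>1/\kappa$. By Jensen's inequality and the bounds $x\leq p\leq\frac12$,
\[ A(x)\geq\log\frac1{p-x/2}\geq\log2+\ell(x)\geq2\ell(x). \]
Thus $\ell(x)\leq z$ and (\ref{gz}) applies. Let $t=\lfloor xN/\binom k2\rfloor$ and
$s=t\binom k2$, and write
\[ I=\int_0^x\log\frac{1-y}{p-y}\,dy=2zx-\int_0^x\ell(y)\,dy. \]
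We have $t\log^2 n/(2z)=(x/(\kappa^2z)+o(1))N$. By Theorem~\ref{count}, the number of
linear hypergraphs with $t$ blocks, all of size $k$, is at most
\[ \exp\Bigl(\Bigl(\frac{x}{\kappa^2z}+g_z(x)\Bigr)N+o(n^2)\Bigr)
   =\exp\bigl((I-\gamma)N+o(n^2)\bigr), \]
where $\gamma=xz-x/(\kappa^2z)>0$. Whp $G(n,p)$ has $m=pN+O(n^{3/2})$ edges. Conditioned on
such a value of $m$, it contains $s$ specified pairs with probability
\[ \prod_{i=0}^{s-1}\frac{m-i}{N-i}=\exp\bigl(-IN+o(n^2)\bigr). \]
A union bound shows that whp $\nu_k(G(n,p))<t$. Letting $x$ approach $\xi$ completes the proof.
\end{proof}

Theorem~\ref{count} also has a consequence for the girth of random bipartite graphs.

\begin{corollary}\label{4cycle}
Fix $\kappa>0$ and $x\in(0,1)$ with $\kappa\,\ell(x)\leq1$. Let $k=(\kappa+o(1))\log n$ and
$t\binom k2=(x+o(1))N$. Form a bipartite graph by joining each of $t$ new vertices to a
uniformly random $k$-subset of $[n]$, independently. The probability that this graph has no
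4-cycle is at most
\[ \exp\Bigl(-\bigl(x+(1-x)\log(1-x)\bigr)N+o(n^2)\Bigr). \]
\end{corollary}

\begin{proof}
There is no 4-cycle precisely when the $t$ subsets are distinct and form a linear hypergraph.
By Theorem~\ref{count} with $z=1/\kappa$, and (\ref{gz}), the number of these hypergraphs is at most
\[ \exp\bigl((2x/\kappa-x-(1-x)\log(1-x))N+o(n^2)\bigr). \]
Each arises in $t!=e^{o(n^2)}$ orders, and there are $\binom nk^t=\exp(2xN/\kappa+o(n^2))$ equally
likely outcomes.
\end{proof}

The exponent in Corollary~\ref{4cycle} is the one suggested by Acan and Kahn~\cite{AK},
so the corollary proves the upper half of their prediction in this range. Their own bound for
these parameters is $\exp(-\Omega(n^2\log\log n/\log n))$. For small $x$ our exponent is close
to $-x^2N/2$, which is minus the expected number of 4-cycles, as in the formula of Blinovsky
and Greenhill~\cite{BG} for sparse degree sequences.

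\begin{thebibliography}{99}

\bibitem{AK}
H.~Acan and J.~Kahn, Disproof of a packing conjecture of Alon and Spencer,
\emph{Random Structures Algorithms} {\bf 55} (2019), 531--544.

\bibitem{AS}
N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, Wiley, New York, 1992.

\bibitem{BG}
V.~Blinovsky and C.~Greenhill, Asymptotic enumeration of sparse uniform linear hypergraphs
with given degrees, \emph{Electron. J. Combin.} {\bf 23}(3) (2016), \#P3.17.

\bibitem{BE}
B.~Bollob\'as and P.~Erd\H{o}s, Cliques in random graphs,
\emph{Math. Proc. Cambridge Philos. Soc.} {\bf 80} (1976), 419--427.

\bibitem{BESW}
B.~Bollob\'as, P.~Erd\H{o}s, J.~Spencer and D.~B.~West, Clique coverings of the edges of a
random graph, \emph{Combinatorica} {\bf 13} (1993), 1--5.

\bibitem{ES}
B.~Efron and C.~Stein, The jackknife estimate of variance,
\emph{Ann. Statist.} {\bf 9} (1981), 586--596.

\bibitem{EGP}
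P.~Erd\H{o}s, A.~W.~Goodman and L.~P\'osa, The representation of a graph by set intersections,
\emph{Canad. J. Math.} {\bf 18} (1966), 106--112.

\bibitem{FR}
P.~Frankl and V.~R\"odl, Near perfect coverings in graphs and hypergraphs,
\emph{European J. Combin.} {\bf 6} (1985), 317--326.

\bibitem{FrR}
A.~Frieze and B.~Reed, Covering the edges of a random graph by cliques,
\emph{Combinatorica} {\bf 15} (1995), 489--497.

\bibitem{GM}
S.~Griffiths and L.~Mattos, Clique packings in random graphs, arXiv:2405.00667.

\bibitem{GPW}
H.~Guo, K.~Patton and L.~Warnke, Prague dimension of random graphs,
\emph{Combinatorica} {\bf 43} (2023), 853--884.

\bibitem{KW}
D.~J.~Kleitman and K.~J.~Winston, On the number of graphs without 4-cycles,
\emph{Discrete Math.} {\bf 41} (1982), 167--172.

\bibitem{KRU}
S.~Kudekar, T.~Richardson and R.~Urbanke, Threshold saturation via spatial coupling: why
convolutional LDPC ensembles perform so well over the BEC,
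\emph{IEEE Trans. Inform. Theory} {\bf 57} (2011), 803--834.

\bibitem{KP}
M.~Kwan and H.~T.~Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.

\end{thebibliography}

\end{document}
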